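# A short proof of the Barone–Basu bound for sign conditions on a variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V\subset \mathrm R^k$ be an algebraic set of real dimension at most $k'$ over a real closed field, defined by polynomials of degree at most $d_0$. Barone and Basu gave an explicit bound on the number of connected components of the sign conditions of $s$ polynomials of degree at most $d$ on $V$. For $2d_0\le d$ it has the form $(sd)^{k'}d_0^{k-k'}O(1)^k$. We give a short proof of their theorem, with the full dependence on the individual degrees and with smaller constants. Each component gives its own local minimum of one polynomial optimization problem, and Bézout's theorem counts these minima. The proof uses no infinitesimals, no homology, and no approximation of $V$ by non-singular projective complete intersections.

## 1. Introduction

Fix a real closed field $\mathrm R$ and finite sets $\mathcal P,\mathcal Q\subset \mathrm R[X_1,\dots,X_k]$. Write $V=\mathrm{Zer}(\mathcal Q,\mathrm R^k)$ for the set of common zeros of $\mathcal Q$. For a sign condition $\sigma\in\{0,1,-1\}^{\mathcal P}$ put
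$$
\mathcal R(\sigma,V)=\{x\in V \mid \operatorname{sign}P(x)=\sigma(P)\text{ for all }P\in\mathcal P\}.
$$
By a *component* we always mean a semi-algebraically connected component. The components of the sets $\mathcal R(\sigma,V)$ are called *cells*, so there are $\sum_\sigma b_0(\mathcal R(\sigma,V))$ cells.

The main theorem of the chapter "Refined bounds" in Barone's thesis [2], which is joint work with Basu [3, Theorem 1.1], bounds this number while keeping the degrees in $\mathcal P$ separate from those in $\mathcal Q$. This is the theorem that we reprove.

### 1.1. Main result

**Theorem 1.1.** *Let $d_0$ and $d_P$, $P\in\mathcal P$, be positive integers with $\deg F\le d_0$ for $F\in\mathcal Q$ and $\deg P\le d_P$ for $P\in\mathcal P$. Suppose that $V$ has real dimension at most $k'$, where $0\le k'\le k$. For $\mathcal I\subset\mathcal P$ put*
$$
d_{\mathcal I}=\prod_{P\in\mathcal I}d_P,\qquad M_{\mathcal I}=\max\bigl(\{2d_0\}\cup\{d_P\mid P\in\mathcal I\}\bigr).
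$$
*Then the number of cells is at most*
$$
\sum_{\substack{\mathcal I\subset\mathcal P\\ \#\mathcal I\le k'}}4^{\#\mathcal I}\binom{k}{k'-\#\mathcal I}(2d_0-1)^{k-k'}\,d_{\mathcal I}\,(M_{\mathcal I}-1)^{k'-\#\mathcal I}. \tag{1.1}
$$
*In particular, if $\#\mathcal P=s$ and all $d_P\le d$, it is at most*
$$
\sum_{j=0}^{k'}4^j\binom sj\binom{k}{k'-j}(2d_0-1)^{k-k'}d^j\bigl(\max\{2d_0,d\}-1\bigr)^{k'-j}. \tag{1.2}
$$

### 1.2. A few remarks

**Remark 1.2.** The bound stated in [2, 3] is
$$
\sum_{\substack{\mathcal I\subset\mathcal P\\ \#\mathcal I\le k'}}4^{\#\mathcal I}\left(\binom{k+1}{k-k'+\#\mathcal I+1}(2d_0)^{k-k'}d_{\mathcal I}\,M_{\mathcal I}^{\,k'-\#\mathcal I}+2(k-\#\mathcal I+1)\right).
$$
Since $\binom{k}{k'-j}\le\binom{k+1}{k'-j}=\binom{k+1}{k-k'+j+1}$, the sum (1.1) is smaller term by term. In the same way, (1.2) implies the second bound of [2, 3], which has $\binom{s+1}{j}$ in place of $\binom sj$.

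**Remark 1.3.** Nothing is lost by taking the degree bounds positive. Constant members of $\mathcal P$ can be deleted. If $d_0=0$ and $V\neq\emptyset$, then $V=\mathrm R^k$, and we apply (1.1) with $d_0=1$ and $k'=k$. The term $\mathcal I=\emptyset$ equals $1$, and in the other terms $M_{\mathcal I}-1\le\max_{P\in\mathcal I}d_P$. So the bound of [2, 3] follows here too.

### 1.3. Outline of the proof of Theorem 1.1

Let $Q=\sum_{F\in\mathcal Q}F^2$ and $c=k-k'$. For $a\in\mathrm R^c$ define
$$
W_a=\Bigl\{x\in\mathrm R^k \Bigm| \frac{\partial Q}{\partial X_i}(x)=a_i\text{ for }1\le i\le c\Bigr\}. \tag{1.3}
$$
In suitable coordinates, $W_a$ passes close to any given point of $V$ for *all* small $a$. We may therefore take $a$ generic, and Sard's theorem supplies all the transversality that is needed.

The set $W_a$ need not stay near $V$. For example, if $Q=(X_1^2+X_2^2-1)^2$ and $c=1$, it follows the line $X_1=0$ as well as the circle. To find the parts near $V$, we minimize a small perturbation of $Q$ on $W_a$. We also require the value of each $P\in\mathcal P$ to avoid two short intervals, one on each side of $0$. Every cell then gives its own local minimum, and these minima are counted with Lagrange multipliers.

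### 1.4. Connection to prior work

The proof in [2, 3] deforms $Q$ by an infinitesimal multiple of a generic non-negative polynomial and takes a polar variety of the resulting hypersurface. It shows that this variety has limit $V$ inside a large ball. It then uses a theorem on generic polar varieties, and a further deformation of $\mathcal P$, to obtain non-singular complete intersections in complex projective space. Their real components are counted using the Lefschetz theorem, a recurrence for Euler characteristics, and the Smith inequality. The argument works in a tower of five Puiseux extensions.

The new step here, to our knowledge, is to use the fibres (1.3) of the undeformed $Q$ and to move $Q$ itself from the equations into the function being minimized. This removes all the constructions just listed.

Several ingredients are borrowed.

- Cutting down the dimension with partial derivatives, and locating points by an extremum on a transverse slice, come from Basu, Pollack and Roy [7] and from [3].
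- Replacing each $P$ by four nearby levels is standard; see [8] and [3].
- Adding a small multiple of $|X|^2$ to a sum of squares goes back to Milnor [11].
- Lemma 2.1 is essentially known. It combines the generic perturbations of Spingarn and Rockafellar [16] with the count for Lagrange systems of Safey El Din and Trébuchet [14]; see also [13]. Barone and Basu remark that such a count could replace their Betti number estimate. That substitution alone would leave their deformations in place.

We know of no earlier short proof of the full theorem. Solymosi and Tao [15, Theorem A.2] treat one polynomial, with an unspecified dependence on $d_0$ and $k$. Basu and Lerario [5] rework the approximation step, still using polar varieties of a deformed hypersurface. The papers [4, 9] pursue longer degree sequences and higher Betti numbers with additional machinery. The bounds in [6, 17] are in terms of the degree of a complex variety, and have different hypotheses or count different objects.

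Section 2 states the classical facts that we use and proves two lemmas. Section 3 proves Theorem 1.1.

## 2. Certain preliminaries

### 2.1. Classical facts

We write $x\cdot y$ and $|x|$ for the Euclidean inner product and norm. A *local minimum* means a point, not a value.

A property holds for *generic* $u\in\mathrm R^n$ if it holds outside the zero set of some non-zero polynomial. Genericity is preserved by finite conjunctions and by pull-back under linear surjections. A generic property holds at some point of every non-empty open set.

**(F1) Components and minima** [10, §§2.4–2.5]. A semi-algebraic set has finitely many components. Each is semi-algebraic, and is open and closed in the set. A continuous semi-algebraic function on a non-empty closed and bounded semi-algebraic set attains its minimum.

**(F2) Noether normalization** [1, Ch. 5, Exercise 16], [10, §2.8]. If an algebraic set $V\subset\mathrm R^k$ has real dimension at most $k-c$, then after a linear change of coordinates $V$ meets each translate of $\mathrm R^c\times\{0\}$ in a finite set. Indeed, the real dimension is the Krull dimension of the ring of polynomial functions on $V$. In suitable linear coordinates this ring is integral over the subalgebra generated by $X_{c+1},\dots,X_k$.

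**(F3) Sard's theorem** [10, §9.6]. For a polynomial map $g:\mathrm R^n\to\mathrm R^m$, a generic $v\in\mathrm R^m$ is a *regular value*. This means that the Jacobian matrix of $g$ has rank $m$ at every point of $g^{-1}(v)$.

**(F4) Lagrange multipliers.** If $v$ is a regular value of $g$, and $x$ is a local minimum of a polynomial $f$ on $g^{-1}(v)$, then $\nabla f(x)$ is a linear combination of $\nabla g_1(x),\dots,\nabla g_m(x)$.

**(F5) Bézout's theorem for two blocks of variables** [12]. Consider $k+m$ polynomial equations in $(x,\lambda)\in\mathrm R^k\times\mathrm R^m$, the $i$-th of degree at most $\alpha_i$ in $x$ and at most $\beta_i$ in $\lambda$. The number of solutions at which the Jacobian matrix is invertible is at most the coefficient of $A^kB^m$ in $\prod_i(\alpha_iA+\beta_iB)$.

For fixed degrees and numbers of variables, (F4) and (F5) are first-order sentences. They therefore pass from $\mathbb R$ to $\mathrm R$ by the Tarski–Seidenberg principle.

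### 2.2. Counting local minima

**Lemma 2.1.** *Let $f,g_1,\dots,g_m\in\mathrm R[X_1,\dots,X_k]$ satisfy $\deg f\le M$ and $\deg g_i\le e_i\le M$, where $M$ and the $e_i$ are positive integers. Put $g=(g_1,\dots,g_m)$. For generic $(v,b)\in\mathrm R^m\times\mathrm R^k$ the following holds. If $m>k$, then $g^{-1}(v)$ is empty. If $m\le k$, then $f-b\cdot X$ has at most*
$$
\binom km\, e_1\cdots e_m\,(M-1)^{k-m}
$$
*local minima on $g^{-1}(v)$.*

*Proof.* Define $L:\mathrm R^k\times\mathrm R^m\to\mathrm R^m\times\mathrm R^k$ by
$$
L(x,\lambda)=\Bigl(g(x),\ \nabla f(x)-\sum_{i=1}^m\lambda_i\nabla g_i(x)\Bigr).
$$
By (F3), for generic $(v,b)$ the point $v$ is a regular value of $g$ and $(v,b)$ is a regular value of $L$. If $m>k$, the first condition forces $g^{-1}(v)=\emptyset$.

Let $m\le k$. By (F4), each local minimum $x$ extends to a solution of $L(x,\lambda)=(v,b)$. The Jacobian matrix of this system is invertible at every solution. Its first $m$ equations have bidegrees at most $(e_i,0)$, and the other $k$ have bidegree at most $(M-1,1)$. By (F5), the number of solutions is at most the coefficient of $A^kB^m$ in
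$$
e_1\cdots e_m\,A^m\bigl((M-1)A+B\bigr)^k,
$$
which is the stated number. $\square$

### 2.3. Fibres of a partial gradient

We identify $\mathrm R^c$ with $\mathrm R^c\times\{0\}\subset\mathrm R^k$.

**Lemma 2.2.** *Let $Q$ be a non-negative polynomial and let $W_a$ be given by (1.3). Suppose that $Q(z)=0$ and that $Q$ has finitely many zeros on $z+\mathrm R^c$. If $N$ is an open ball centred at $z$, then $W_a$ meets $N$ for all sufficiently small $a\in\mathrm R^c$.*

*Proof.* If $c=0$, then $W_a=\mathrm R^k$. Otherwise choose $r>0$, less than the radius of $N$, such that $Q(z+y)\ne0$ for all $y\in\mathrm R^c$ with $|y|=r$. Let $\mu>0$ be the minimum of $Q(z+y)$ on this sphere.

If $|a|<\mu/r$, the function $y\mapsto Q(z+y)-a\cdot y$ is positive on the sphere and vanishes at $y=0$. Its minimum over $\{y\in\mathrm R^c\mid |y|\le r\}$ is therefore attained at an interior point $y$. Its gradient vanishes there, so $z+y\in W_a\cap N$. $\square$

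## 3. Proof of the main theorem

We may assume $V\neq\emptyset$. Put $c=k-k'$, and use (F2) to choose coordinates in which $V$ meets every translate of $\mathrm R^c$ in a finite set. Let $Z$ consist of one point from each cell. After a dilation, $|z|<1$ for all $z\in Z$. In these coordinates, let $Q=\sum_{F\in\mathcal Q}F^2$ and define $W_a$ by (1.3).

Fix $\varepsilon>0$ such that $|P(z)|>2\varepsilon$ whenever $P\in\mathcal P$, $z\in Z$ and $P(z)\ne0$. For $t\ge0$, let $K_t$ be the set of $x\in\mathrm R^k$ satisfying
$$
|x|\le1,\qquad Q(x)\le t,\qquad \bigwedge_{P\in\mathcal P}\bigl(|P(x)|\le t\ \vee\ |P(x)|\ge\varepsilon\bigr).
$$
This set is closed and bounded, and it contains $Z$.

**Proposition 3.1.** *For all sufficiently small $t>0$, the points of $Z$ lie in distinct components of $K_t$.*

*Proof.* We have $K_0\subset V$, and on $K_0$ each $P\in\mathcal P$ is either zero or at least $\varepsilon$ in absolute value. So each component of $K_0$ lies in one cell, and contains at most one point of $Z$. By (F1) these components are at positive distances from one another. Hence they have pairwise disjoint open semi-algebraic neighbourhoods $U_1,\dots,U_n$, each containing at most one point of $Z$.

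The semi-algebraic set
$$
\{(x,t)\mid 0\le t\le\varepsilon,\ x\in K_t,\ x\notin U_1\cup\dots\cup U_n\}
$$
is closed and bounded, and $t$ does not vanish on it. So either it is empty or $t$ has a positive minimum on it. In both cases $K_t\subset U_1\cup\dots\cup U_n$ for all small $t>0$. Each component of $K_t$ then lies in a single $U_i$. $\square$

Fix $\delta$ with $0<2\delta<\varepsilon$ such that Proposition 3.1 applies to $K=K_{2\delta}$. For $z\in Z$, let $D_z$ be the component of $K$ containing $z$. Put
$$
f=Q+\delta\,(|X|^2-1).
$$
Then $\deg f\le2d_0$ and $f<0$ on $Z$. Since $Q\ge0$, we also have
$$
f(x)<0\quad\Longrightarrow\quad |x|<1\ \text{ and }\ Q(x)<\delta. \tag{3.1}
$$

Our optimization problem has parameters $a\in\mathrm R^c$, $b\in\mathrm R^k$ and $(\delta_P,\varepsilon_P)_{P\in\mathcal P}$. For $\eta>0$ they range over the non-empty open set given by
$$
|a|<\eta,\qquad |b|<\eta,\qquad \delta<\delta_P<2\delta,\qquad \varepsilon<\varepsilon_P<2\varepsilon. \tag{3.2}
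$$
The problem is to minimize $f-b\cdot X$ on the closed set
$$
S=\Bigl\{x\in W_a\Bigm| \bigwedge_{P\in\mathcal P}\bigl(|P(x)|\le\delta_P\ \vee\ |P(x)|\ge\varepsilon_P\bigr)\Bigr\}.
$$

**Proposition 3.2.** *If $\eta$ is small enough, then for all parameters satisfying (3.2), every $D_z$ contains a local minimum of $f-b\cdot X$ on $S$.*

*Proof.* Since $Z$ is finite, it suffices to treat one $z\in Z$. Put $\gamma=-f(z)/2>0$. Choose an open ball $N$ centred at $z$ on which $f<-\gamma$, and on which each $P\in\mathcal P$ satisfies either $|P|<\delta$ or $|P|>2\varepsilon$. By (3.1) we have $N\subset K$, and hence $N\subset D_z$.

By Lemma 2.2 we can take $\eta\le\gamma/2$ so small that $W_a$ meets $N$ whenever $|a|<\eta$. Let $w\in W_a\cap N$. Then $w\in S\cap D_z$, so this closed and bounded set is non-empty. Let $x$ minimize $f-b\cdot X$ on it. Since $|x-w|\le2$,
$$
f(x)\le f(w)+b\cdot(x-w)<-\gamma+2\eta\le0.
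$$
Thus $f<0$ near $x$. By (3.1) and (3.2), all points of $S$ close enough to $x$ lie in $K$. As $D_z$ is open in $K$, all points of $S$ close enough to $x$ lie in $D_z$. Hence $x$ is a local minimum on $S$. $\square$

*Proof of Theorem 1.1.* Fix $\eta$ as in Proposition 3.2. The sets $D_z$ are disjoint, and there is one for each cell. So it suffices to find parameters in (3.2) for which the number of local minima of $f-b\cdot X$ on $S$ is at most (1.1).

Let $x$ be such a local minimum, and put
$$
\mathcal I=\{P\in\mathcal P\mid P(x)\in\{\pm\delta_P,\pm\varepsilon_P\}\}.
$$
For $P\notin\mathcal I$, the condition on $P$ in the definition of $S$ holds strictly at $x$, and so it holds near $x$. Therefore, with $v_P=P(x)$, the set
$$
\{y\in W_a\mid P(y)=v_P\text{ for all }P\in\mathcal I\} \tag{3.3}
$$
is contained in $S$ near $x$. It follows that $x$ is a local minimum of $f-b\cdot X$ on (3.3).

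For each $\mathcal I\subset\mathcal P$ there are $4^{\#\mathcal I}$ sets (3.3), one for each way of selecting the $v_P$ among $\pm\delta_P,\pm\varepsilon_P$. Each is the fibre over $v=(a,(v_P)_{P\in\mathcal I})$ of the map
$$
g_{\mathcal I}=\Bigl(\frac{\partial Q}{\partial X_1},\dots,\frac{\partial Q}{\partial X_c},\ (P)_{P\in\mathcal I}\Bigr).
$$
Neither $f$ nor $g_{\mathcal I}$ depends on the parameters. For each selection, $(v,b)$ is a surjective linear function of the parameters. Hence we can choose parameters in (3.2) for which the conclusion of Lemma 2.1 holds for all $\mathcal I$ and all selections at once. Here $m=c+\#\mathcal I$ and $M=M_{\mathcal I}$, and the degree bounds $e_i$ are $2d_0-1$, taken $c$ times, and $d_P$ for $P\in\mathcal I$.

With these parameters, (3.3) is empty if $\#\mathcal I>k'$. Otherwise it carries at most
$$
\binom{k}{k'-\#\mathcal I}(2d_0-1)^{k-k'}\,d_{\mathcal I}\,(M_{\mathcal I}-1)^{k'-\#\mathcal I}
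$$
local minima. Summing over the selections and over $\mathcal I$ gives (1.1). Grouping the terms by $j=\#\mathcal I$ gives (1.2). $\square$
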